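# A short proof of Li's theorem on laminar branched surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao Li proved that every laminar branched surface fully carries an essential lamination, and that every essential lamination other than a lamination by planes is fully carried by a laminar branched surface. We give a shorter proof of the whole theorem. One direct argument excludes the disks that could obstruct a lamination. One thickening of leaves then makes all the holonomies that must be matched conjugate to each other. The converse is proved by splitting alone.

## 1. Introduction

Let $M$ be a closed orientable 3-manifold and $B\subset M$ a closed branched surface with generic branch locus. Let $\pi\colon N\to B$ be its fibered neighborhood, with $\partial N=\partial_hN\cup\partial_vN$, and let $W$ be the closure of $M\setminus N$. A surface or lamination is *carried* by $B$ if it is embedded in $N$ transversely to the fibers. It is *fully carried* if it also meets every fiber. As in [Li], a lamination may first be isotoped and split open along leaves.

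The branch locus cuts $B$ into *sectors*. Along a branch arc, two *small sheets* merge into one *large sheet*, and the *branch direction* points into the large sheet. A *sink disk* is a disk sector whose branch direction points inward along its whole boundary.

A *bubble* is a component $D^2\times I$ of $W$ that meets $\partial_hN$ in its two *faces* $D^2\times\partial I$. It is *trivial* if $\pi$ is injective on the union of the interiors of its faces. So a bubble is nontrivial exactly when it contains both ends of a fiber over the interior of some sector.

Consider the following conditions.

1. $\partial_hN$ is incompressible in $W$ and has no sphere component, and $W$ is irreducible.
2. $W$ contains no *monogon*, that is, no properly embedded disk whose boundary meets $\partial_vN$ in a single vertical arc.
3. $B$ carries no torus that bounds a solid torus.
4. There is no *disk of contact*, that is, no carried disk with boundary in the interior of $\partial_vN$.

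The branched surface is *laminar* if it satisfies (1)–(3) and has no sink disk and no trivial bubble. The absence of trivial bubbles is a standing assumption in [Li, §1] and is part of the definition in [AL, Wu].

**Theorem** (Li [Li, Theorem 1]).

- **(a)** Every laminar branched surface in $M$ fully carries an essential lamination.
- **(b)** Every essential lamination in $M$ that is not a lamination by planes is fully carried by a laminar branched surface.
- **(c)** No laminar branched surface carries a lamination by planes.

Li's statement also recalls that an essential lamination by planes forces $M=T^3$. That is an earlier theorem of Gabai [Ga1], based on [Im], and we neither use nor reprove it.

### Previous work and what is new

The only proof I know is the original one, which takes about thirty pages [Li, §§2–5]. Later work, such as [AL, Wu, LN], quotes it. Zannad [Za] gives a different sufficient condition for fully carrying a lamination.

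The theorem is Li's. The proof here is new in three places.

- **Excluding disks.** Li proves that deleting a "removable disk" preserves laminarity, and then runs three inductions over such deletions. Proposition 3 replaces all of this with one argument that never changes $B$.
- **Matching holonomy.** Li uses a five-case gluing lemma adapted from Gabai [Ga2], and applies it successively to non-disk sectors and to cycles of disks. We treat all of these at once, by making every relevant holonomy *generic*.
- **The converse.** Li puts the lamination in normal form and splits along immersed bands, skeleton by skeleton, starting again whenever a trivial bubble must be collapsed. We deal with the bubbles once, at the start, and remove the sink disks by iterating a single marking rule.

Several ideas are retained from [Li]: following the branch direction to cycles, regluing along chains of disks, the Poincaré–Bendixson argument in a carried disk, Lemma 7, and growing a safe region from essential annuli. The generic automorphism is that of Truss [Tr], and the conjugacy argument goes back to Holland [Ho]. Whatever we need from these sources is proved below.

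### Quoted results

We use the following results of Gabai and Oertel [GO].

- **(GO1)** A lamination is essential if and only if it is fully carried by a branched surface satisfying (1)–(4).
- **(GO2)** If $M$ contains an essential lamination, then $M$ is irreducible and the leaves lift to properly embedded planes in the universal cover. In particular, the leaves are $\pi_1$-injective, none is a sphere or projective plane, and none lies in a ball.

We also use Denjoy's operation [Ga2, §2.1], which replaces countably many leaves by laminations of their normal $I$-bundles transverse to the fibers. To *double* a leaf is to replace it by the boundary of this bundle.

Finally, (1) has the following consequence.

$(*)$ *A component of $W$ in which an annulus of $\partial_vN$ is compressible is a bubble.*

Indeed, both boundary circles of the annulus bound disks in $\partial_hN$. With the annulus these form a sphere, which bounds a ball.

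## 2. Drains and caps

The neighborhood $N$, with its vertical fibers, is locally modeled on
$$\mathbb R^2\times\big([0,1]\cup[2,3]\cup[4,5]\big)\ \cup\ \{x\ge0\}\times[1,2]\ \cup\ \{y\ge0\}\times[3,4].$$

A path in $B$ is *forward* if it avoids the double points and meets the branch locus only in finitely many crossings, all in the branch direction. Along such a path, fibers merge but never divide. So a forward path lifts uniquely to a carried surface or lamination, from any point over its start, until the lift reaches a boundary. Distinct lifts never meet, and they keep their vertical order.

A *system of drains* is a finite set of disjoint simple forward loops, called *drains*, such that:

- each drain preserves the orientation of the fibers;
- no drain bounds a disk inside a sector;
- from every sector, some forward path leads to a drain.

A *draining path* is a forward path that ends at its first point on a drain. A *cap* is a carried disk whose boundary projects homeomorphically onto a drain.

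**Lemma 1.** *A laminar branched surface has a system of drains.*

*Proof.* By (1), no sector is a sphere or projective plane. So in each non-disk sector we can choose a two-sided simple loop that bounds no disk there.

In each disk sector choose a boundary arc with outward branch direction. Following these arcs from any disk sector leads to a non-disk sector or into a cycle of disk sectors. Distinct cycles share no sector, and each gives a simple forward loop. If that loop is one-sided, replace it by the boundary of a thin Möbius band around it. Since $M$ is orientable, all the chosen loops preserve the orientation of the fibers. ∎

**Lemma 2.** *Let $Y$ be a carried lamination or a compact carried surface. Suppose that a drain $c$, traversed forever, has a lift to $Y$ that never reaches $\partial Y$. Then $Y$ contains a closed lift of $c$. If $Y$ is a compact surface, the given lift is itself closed.*

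*Proof.* The successive returns to a fiber form a monotone sequence, whose limit is fixed by the return map. For a compact surface the sequence lies in a finite set. It is then constant, because the return map is injective. ∎

**Proposition 3.** *A system of drains in a laminar branched surface has no cap.*

*Proof.* Call a cap *minimal* if its interior contains no closed lift of a drain. Every cap contains a minimal one. Suppose that $D$ is a minimal cap.

**Step 1: $\pi(\operatorname{int}D)$ misses the drains, and $\pi$ is injective on $D$.**

A lift of a drain that starts in $\operatorname{int}D$ cannot reach $\partial D$, because the drains are disjoint and distinct lifts never meet. So Lemma 2 and minimality give the first claim. Hence every lift of a draining path to $D$ ends on $\partial D$.

Suppose two interior points of $D$ lie in one fiber. Moving them slightly in the branch direction, we may assume they lie over the interior of a sector. The two lifts of a draining path then end at distinct points of $\partial D$ in one fiber, which is impossible.

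**Step 2: there is a bubble $Q$ with a face $\Delta$ lying vertically over a disk $\delta\subset\operatorname{int}D$.**

No drain bounds a disk in a sector, so $\pi(D)$ meets the branch locus. Thus, for a suitable choice of the upper side of $D$, the set
$$G=\{p\in D:\text{the fiber through }p\text{ meets }\operatorname{int}\partial_vN\text{ above }p\}$$
is nonempty. By the local model, $G$ is a graph whose interior vertices are T-junctions. At each junction, the branch direction of the bar points to the side containing the stem.

The branch direction and an orientation of $D$ orient the edges of $G$. Each junction has an incoming and an outgoing edge. Since $\partial D$ projects to a forward loop, we can choose the orientation so that all edges meeting $\partial D$ point into $D$. Directed paths can then be continued forever, so $G$ has a simple directed cycle in $\operatorname{int}D$.

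Let $\delta$ be an innermost disk bounded by such a cycle. Its interior misses $G$. Otherwise, extending an interior edge in both directions would give a smaller cycle, either by itself or together with an arc of $\partial\delta$.

The branch direction along $\partial\delta$ is everywhere inward or everywhere outward. It is outward, because a lifted draining path must leave $\delta$. So at each junction on $\partial\delta$, the disk $\delta$ lies on the side of the bar without the stem. The upper ends of the fibers through $\operatorname{int}\delta$ therefore form the interior of a disk component $\Delta$ of $\partial_hN$. By $(*)$, $\Delta$ is a face of a bubble $Q$.

**Step 3: the other face $\Delta'$ of $Q$ contains a minimal cap in its interior.**

The circle $z=\pi(\partial\delta)=\pi(\partial\Delta)=\pi(\partial\Delta')$ misses the drains. So by Lemma 2 it suffices to show that $\pi(\Delta')$ meets a drain. Suppose it does not.

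Since $Q$ is nontrivial, some fiber over the interior of a sector has both ends on $Q$. Let $\gamma$ be a draining path from the image of this fiber. It meets $z$ at most once. Indeed, from its first point on $z$ it lifts to $D$, where it can cross $\partial\delta$ only outward, and $\pi|_D$ is injective.

Lift $\gamma$ to $\Delta\cup\Delta'$ from both ends of the fiber. Since $\pi(\Delta\cup\Delta')$ misses the drains, both lifts reach $\partial\Delta\cup\partial\Delta'$. They do so at the same moment, namely when $\gamma$ meets $z$. Until then they are the two ends of one fiber. But when a fiber over a small sheet arrives at a branch arc, only one of its ends arrives at $\partial_vN$. This is a contradiction.

**Step 4: $B$ carries a torus that bounds a solid torus.**

Iterating Steps 2 and 3 gives bubbles $Q_i$ with faces $\Delta_i,\Delta_i'$, where $\Delta_i$ lies vertically over a disk $\delta_i\subset\operatorname{int}\Delta'_{i-1}$. There are finitely many faces, so after renumbering $\Delta_1,\dots,\Delta_n$ are distinct and $\Delta_n=\Delta_0$. No $\Delta_i$ equals any $\Delta_j'$, because $\pi(\Delta_j')$ meets a drain and $\pi(\Delta_i)$ does not. Hence $Q_1,\dots,Q_n$ are distinct.

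Let $C_i\cong D^2\times I$ be the union of the vertical segments from $\delta_i$ to $\Delta_i$. Each segment is a whole component of a fiber minus $\operatorname{int}\partial_vN$, and its ends determine $i$. So $C_1,\dots,C_n$ are disjoint. The cyclic chain of balls
$$C_1\cup Q_1\cup\dots\cup C_n\cup Q_n$$
is therefore a solid torus.

Its boundary consists of the horizontal annuli $\Delta_{i-1}'\setminus\operatorname{int}\delta_i$ and the vertical sides of the cylinders $C_i\cup Q_i$. At each vertical side, the lower horizontal annulus leaves outward and the upper one leaves inward, as in a staircase. Push this torus slightly into $N$ and tilt its vertical parts. It becomes transverse to the fibers, contradicting (3). ∎

## 3. Generic holonomy

A *Cantor set* will mean a Cantor subset of an interval, with its order. Any two are order-isomorphic, and every order isomorphism between them is a homeomorphism.

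Let $f$ be an order automorphism of a Cantor set $K$. A *jump* of $f$ is an interval $[a,b]$ between consecutive fixed points. It has type $0$ if $K\cap(a,b)$ is empty. Otherwise $f$ moves all of $K\cap(a,b)$ up or all of it down, and the jump has type $+$ or $-$. Call $f$ *generic* if every neighborhood of every fixed point contains jumps of all three types.

**Lemma 4.** *Generic automorphisms exist, and any two are conjugate by an order isomorphism. A generic automorphism is a commutator, and its nonzero powers are generic.*

*Proof.* Divide the complementary intervals of a Cantor set into three dense classes. In each interval of the first two classes, insert a bi-infinite sequence of Cantor sets converging to its ends. Shift these sequences up in the first class and down in the second. This gives a generic automorphism.

For any generic $f$, the fixed set is a Cantor set, and the jumps form a countable dense order without endpoints in which each type is dense. Given two generic automorphisms, the back-and-forth argument matches their jumps, preserving order and type. This matching extends to an isomorphism of their fixed sets.

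Inside a jump of type $\pm$, choose a complementary interval of $K$. The points between it and its image form a Cantor set that is a fundamental domain for $f$. Match these fundamental domains and extend equivariantly. This gives the conjugacy.

A nonzero power of $f$ has the same jumps, with $+$ and $-$ possibly exchanged, so it is generic. In particular $f^2=gfg^{-1}$ for some $g$, and $f=gfg^{-1}f^{-1}$. ∎

A *Cantor lamination* is a lamination transverse to the fibers that meets each fiber in a Cantor set.

**Lemma 5.** *Let $L$ be a connected surface with boundary, possibly noncompact, that is not a disk. The $I$-bundle over $L$ with orientable total space has a Cantor lamination whose holonomy around every boundary circle is generic.*

*Proof.* Place a generic automorphism next to its mirror image. This gives a generic automorphism $u$ of a symmetric Cantor set containing $\partial I$, and $u$ commutes with the reflection $r$. If some $\phi\in H^1(L;\mathbb Z)$ is nonzero on every boundary circle, suspend the representation
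$$\gamma\longmapsto u^{\phi(\gamma)}r^{w_1(\gamma)}.$$
This works because $w_1$ vanishes on boundary circles.

To find $\phi$, let $C$ be the union of the boundary circles and use the exact sequence
$$H^1(L)\longrightarrow H^1(C)=\textstyle\prod\mathbb Z\longrightarrow H^2(L,C).$$
The last group is $0$ if $L$ is noncompact. For compact $L$ it is $\mathbb Z$ or $\mathbb Z/2$, according as $L$ is orientable or not, and the last map is the sum. So $\phi$ exists unless $L$ is compact and orientable with exactly one boundary circle.

In that case $L$ has positive genus. Write $u$ as a commutator, use the two factors as the holonomy of one handle, and give the other handles trivial holonomy. ∎

## 4. Proof of (a) and (c)

**Proposition 6.** *If $B$ has a system of drains with no cap, then $B$ fully carries a lamination.*

*Proof.* Each drain $c$ has a thin neighborhood $T\times[-1,1]$ in $B$. Here $T$ is the train track consisting of $c$ and one short incoming tail at each crossing of the branch locus. Let $B'$ be the closure of the complement of these neighborhoods.

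**Step 1: construct a Cantor lamination over $B'$.**

Near each double point, put a Cantor family of plaques in each of the three slabs of the local model. Along each branch arc, join the two families at one end to the two at the other by order isomorphisms. Use products along branch circles without double points. By adding bands, extend the lamination over each sector except for one open disk, its *hole*. If a sector meets a drain, put its hole outside $B'$.

Order the remaining sectors so that each has an outward boundary arc leading to a later sector or to a sector that meets a drain. Treat them in this order. Given such a sector, join its hole to the hole across that boundary arc by a forward arc $\gamma$. The lifts of $\gamma$ form a product $\gamma\times K$, where $K$ is the entire Cantor set over the initial point.

Cut the leaves along $\gamma\times K$ and reglue them by an automorphism of $K$. This composes the holonomy around the first hole with that automorphism, and affects only the two holes. Choose the automorphism to make this holonomy trivial, and fill the first hole with a product. When all these holes are filled, restrict the lamination to $B'$.

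**Step 2: make the holonomies generic.**

For each drain $c$, choose a base point $p\in c$ off the branch locus. Let $K_\pm$ be the Cantor sets over $(p,\pm1)$. Going forward around $c\times\{\pm1\}$ defines increasing embeddings $h_\pm\colon K_\pm\to K_\pm$, whose images are order intervals. The set
$$J_\pm=\bigcap_{n\ge0}h_\pm^n(K_\pm)$$
consists of the points from the least to the greatest fixed point of $h_\pm$. The map $h_\pm$ restricts to an automorphism of $J_\pm$.

For all drains and both signs, choose a countable dense subset of the fixed set of $h_\pm$. No leaf through a chosen point is a disk, since adding a collar to it would give a cap. Replace all these leaves by the laminated $I$-bundles of Lemma 5, and keep the same notation.

Each fixed point lying on a replaced leaf has become a Cantor set on which $h_\pm$ is generic. Every other fixed point is a limit of such Cantor sets. Hence each $J_\pm$ is now a Cantor set on which $h_\pm$ is generic.

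**Step 3: extend across the drains.**

Fix a drain. Every point of $K_\pm\setminus h_\pm(K_\pm)$ comes directly from the tip of a tail of $T\times\{\pm1\}$. The lamination is already defined over the arcs $\{\text{tip}\}\times[-1,1]$, so it gives an order isomorphism
$$g\colon K_-\setminus h_-(K_-)\longrightarrow K_+\setminus h_+(K_+).$$
This sends the points above $h_-(K_-)$ to the points above $h_+(K_+)$, and likewise for the points below.

Extend $g$ to $K_-\setminus J_-$ by the rule $gh_-^n=h_+^ng$. Extend it to $J_-$ by a conjugacy $J_-\to J_+$ from Lemma 4. The result is an order isomorphism $K_-\to K_+$ with $gh_-=h_+g$.

Thus $g$ identifies the one-dimensional laminations over $T\times\{-1\}$ and $T\times\{1\}$. The identification preserves fibers and their order, and agrees with the given one at the tips. Joining corresponding points extends the lamination over $T\times[-1,1]$. Do this for every drain. ∎

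**Proof of (a).** Let $B$ be laminar. By Lemma 1 and Propositions 3 and 6, it fully carries a lamination. By (GO1), it remains to check (4). A lifted forward path in a disk of contact never reaches the boundary, since it would arrive against the branch direction. By Lemma 2, such a disk would contain a closed lift of a drain, and hence a cap. This contradicts Proposition 3. ∎

**Proof of (c).** By Lemmas 1 and 2, any lamination carried by a laminar branched surface contains a closed lift of a drain. In a leaf that is a plane, this lift would bound a cap. ∎

## 5. Proof of (b)

A loop is *essential* if it is not null-homotopic in $M$.

**Lemma 7.** *If an essential lamination $\lambda$ has a nonempty sublamination $\mu$ by planes, then $\lambda$ is a lamination by planes.*

*Proof.* Let $V$ be the completion of a component of $M\setminus\mu$, and let $P$ be a boundary plane of $V$. As for any lamination, $V$ is an $I$-bundle outside a compact set. Exchanging the ends of the fibers is a free involution of the horizontal boundary of this bundle. It reverses orientation, so it cannot preserve the annular end of $P$. Hence a product $S^1\times[0,\infty)\times I$ joins that end to the end of a second boundary plane $P'$.

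This product and collars of $P$ and $P'$ together form $\mathbb R^2\times I$ minus an open ball. By (GO2), the remaining boundary sphere bounds a ball in $M$. That ball contains no leaf, so it misses $\mu$. Thus $V\cong\mathbb R^2\times I$. Every leaf of $\lambda$ in $V$ is therefore simply connected, and so is a plane. ∎

Now let $\lambda$ be essential and not a lamination by planes. By Lemma 7 and (GO2), **the closure of every leaf contains an essential simple loop that is two-sided in its own leaf.**

### Cutting gaps

By (GO1), $\lambda$ is fully carried by some $B$ satisfying (1)–(4). After doubling countably many leaves and isotoping, we may assume that $\lambda$ is nowhere dense and contains $\partial_hN$. Doubling preserves our hypotheses on $\lambda$ and does not change $B$.

A *gap* is a nondegenerate subinterval of a fiber that meets $\lambda$ exactly in its ends. The gaps form an $I$-bundle over a surface $\Sigma$. The boundary of $\Sigma$ is compact and corresponds to $\partial_vN$.

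To *cut* a compact subsurface of $\Sigma$ in general position is to transfer its gaps from $N$ to $W$. An isolated leaf that would be left with $W$ on both sides is first doubled. This is the usual splitting of $B$, and the new branched surface still fully carries $\lambda$. Cutting along a path of gaps means cutting a thin neighborhood of it. We keep the names $B,N,W,\Sigma$ after each operation.

The next lemma is standard; compare [GO, Lemma 2.5].

**Lemma 8.** *Conditions (1)–(3) hold after any finite sequence of cuts and doublings.*

*Proof.* Condition (3) persists because $N$ only shrinks. There is no sphere in $\partial_hN$ because $\lambda$ has no sphere leaf.

We may assume that a thin collar of $\partial\Sigma$ was cut first. Write $W=W_1\cup_RE$. Here $W_1$ is the union of the original components of $W$ that are not bubbles, $R$ is its vertical boundary, and $E$ is the $I$-bundle formed by the original bubbles and the cut gaps. Both pieces are irreducible, have incompressible horizontal boundary, and contain no monogon.

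The annuli $R$ are incompressible in $W_1$ by $(*)$. They are also incompressible in $E$. Otherwise $E$ would have a component $D^2\times I$ attached along $R$, and its top, slightly tilted, would be a disk of contact for the original $B$.

Suppose $W$ contains a reducing sphere, a compressing disk for $\partial_hN$, or a monogon. Choose one that meets $R$ minimally. It must meet $R$. The usual surgeries remove circles of intersection and arcs that are inessential in $R$. Some outermost remaining arc then cuts off a monogon of $W_1$ or $E$, a contradiction. ∎

Call a sector *safe* if a forward path leads from it to an essential forward loop. The fibers over its interior are then also called safe. Call a component of $W$ *good* if it contains an essential loop or both ends of a safe fiber.

A sink disk is not safe, and a trivial bubble is not good. By Lemma 8, **it suffices to make every sector safe and every component of $W$ good.** A cut that stays away from the safe fibers keeps them safe, and keeps good components good.

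### Spirals

Call a vertical arc with ends on $\lambda$ *clear* if it contains no gap that has been cut and no fiber of $\partial_vN$. These excluded gaps form a compact family, so all sufficiently short arcs are clear.

A *fence* is a thin embedded vertical annulus around an essential two-sided simple loop in a leaf. (Prolong the original fibers slightly, so that this makes sense at $\partial_hN$.) The *circles* of a fence $A$ are the closed leaves of $\lambda\cap A$, and they are all essential. Holonomy around $A$ is monotone. So every point of $\lambda\cap A$ close to a circle $z$ lies on a circle, or on a ray spiraling onto a circle between that point and $z$, possibly $z$ itself.

**Lemma 9.** *Let $\sigma(t)$, $t\ge0$, be a path of gaps in a fence $A$ that spirals onto a circle $z$. Double the leaf of $z$. Cut along the loop of gaps between the two copies of $z$, and along $\sigma[0,s]$ for large $s$.*

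*Then the copy $z'$ of $z$ facing the spiral meets safe fibers, and the components of $W$ containing the cuts are good. The fibers and loops that show this lie in $A$.*

*Proof.* Let one turn take unit time. Choose $s$ so that, before these cuts, the arcs from $z'$ to $\sigma(t)$ are clear for $t\ge s-2$.

After the cuts, the fibers along $z'$ run from $z'$ to $\sigma(t)$, for $s-1<t<s$. As $t$ reaches $s$, this fiber merges with the fiber running from $\sigma(t)$ to $\sigma(t-1)$. So $\pi(z')$ is an essential forward loop, and both merging fibers are safe.

The second of these fibers has both ends on the component of $W$ containing $\sigma[0,s]$. The component containing the other cut contains the essential loop $z'$. ∎

### Step 1: make every component of $W$ good

Let $V_1,\dots,V_m$ be the completed complementary regions of $\lambda$ that contain components of $W$. Each is a union of such components and gaps. So we can cut until $V_j$ contains just one component $W_j$ of $W$, and we can make $W_j$ contain any prescribed compact subset of $V_j$. If a boundary component of $V_j$ is not a plane, prescribe an essential loop.

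For each remaining $j$, let $P_j$ be a boundary plane of $V_j$. Choose pairwise disjoint essential two-sided simple loops $c_j$ in leaves of $\overline{P_j}$. This can be done inductively: if $\overline{P_j}$ meets an earlier $c_i$, take a close parallel copy of $c_i$, and otherwise take any such loop. Choose disjoint fences $A_j$ around the $c_j$.

The plane $P_j$ contains no circle of $A_j$, so it contains a ray in $A_j$ that spirals onto a circle. Far along this ray, its side facing $V_j$ is bordered by a spiral of gaps $\sigma_j$. Prescribe one of these gaps.

Make the cuts that produce the $W_j$. Then apply Lemma 9 in each $A_j$, starting $\sigma_j$ at its last gap in $W_j$. The fences are disjoint, so these applications do not interfere. Every component of $W$ is now good.

### Step 2: make every leaf meet a safe fiber

Let $A$ be a fence. Since $\lambda$ is nowhere dense, there is a short vertical arc $I\subset A$ that crosses the core loop and has its ends off $\lambda$. Let $\mathcal Z$ be the set of circles of $A$ that meet $I$. It is compact, and open in the set of all circles of $A$. The leaves that meet $I$ form an open subset of $\lambda$, and each has a member of $\mathcal Z$ in its closure.

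Every leaf has the core of some fence in its closure, so these open subsets cover $\lambda$. Choose a finite subcover. The safe fibers form an open set. It therefore suffices to arrange, for each of the finitely many sets $\mathcal Z$ in turn, that the leaf of every member meets a safe fiber. When a leaf is doubled, we keep both copies of its circles in $\mathcal Z$. This preserves all the properties just listed.

Call two members of $\mathcal Z$ equivalent if all vertical arcs of $A$ between them are clear. Nearby circles are equivalent, so there are finitely many classes, each compact.

Consider a class, with lowest circle $a$ and highest circle $b$. Its members have neighborhoods in their leaves with the same image in $B$. So either all their leaves already meet safe fibers, or a neighborhood in $N$ of the annulus from $a$ to $b$ meets no safe fiber. In the second case, make the following cut, thin enough to stay away from the safe fibers and from the other classes.

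- If $\lambda$ does not accumulate on $b$ from above, cut the gaps directly above a thin neighborhood of $b$ in its leaf. The component of $W$ that receives them contains $b$, so it is good.
- Otherwise there are gaps just above $b$, and they spiral onto $b$, since no circles accumulate there. Apply Lemma 9. The upper copy of $b$ now meets safe fibers. Rename the lower copy $b$.

Do the same below $a$. The annulus from $a$ to $b$ now consists of whole fibers and misses $\partial_vN$. It projects to an essential loop inside a sector, so its fibers are safe.

After all classes of all the sets $\mathcal Z$ have been treated, every leaf meets a safe fiber. All components of $W$ are still good.

### Step 3: make every sector safe

Triangulate $B$ with the branch locus in the 1-skeleton. This triangulates both $\Sigma$ and the leaves. Call the triangles of the leaves *plaques*. They form a compact space.

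We will mark finitely many triangles of $\Sigma$. The marks divide the ordered set of plaques over each triangle of $B$ into intervals, called *blocks*, which are open in the space of plaques. A block $\beta$ *flows into* a block $\beta'$ across an edge if every plaque of $\beta$ is adjacent across that edge to a plaque of $\beta'$.

Start with no marks, and declare the blocks over safe sectors *frozen*. Then repeat the following round.

> Mark every triangle of $\Sigma$ that shares an edge with $\partial\Sigma$ or with a previously marked triangle, unless the mark would divide a frozen block. Then freeze every block that flows into a previously frozen block.

After the marking, each unfrozen block flows across each of its edges into a single block of the previous round. Indeed, suppose the neighbors of two of its plaques lay over different small sheets, or were separated by an old mark. Then a gap between those two plaques would just have been marked.

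So after $n$ rounds, every plaque within $n$ edge crossings of an initially frozen plaque is frozen. By Step 2, these increasing open sets of frozen plaques cover the space of plaques. By compactness, all blocks are frozen after finitely many rounds.

Now cut a thin regular neighborhood $F$ of the union of $\partial\Sigma$ and the marked triangles. Choose $F$ so that, in each unmarked triangle, the segments from the boundary to the barycenter cross the frontier of $F$ transversely and only to leave $F$. This condition survives putting $F$ in general position.

As we move toward a barycenter, the new fibers only merge. So a forward path leads from every new sector to a fiber over a barycenter, and these fibers correspond to the blocks.

Suppose $\beta$ flows into $\beta'$ across an edge. No gap inside $\beta$ is adjacent across that edge to a mark or to $\partial\Sigma$. So the fiber of $\beta$ slides undivided to the midpoint of the edge, and from there it runs forward to the fiber of $\beta'$. Hence forward paths lead from every block to an initially frozen block. For the same reason, the old forward paths and loops in safe sectors remain forward when rerouted through barycenters and midpoints. Every new sector is therefore safe.

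Finally, every component of $F$ meets $\partial\Sigma$, so no new component of $W$ has appeared. The fibers over the barycenters in the old safe sectors are uncut and still safe. So every component of $W$ is still good.

The resulting branched surface fully carries $\lambda$, satisfies (1)–(3), and has no sink disk and no trivial bubble. This proves (b). ∎
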